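\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Kos}{\operatorname{Kos}}

\title{Toric $h$-vectors of Cohen--Macaulay \\ polytopal complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Stanley's nonnegativity conjecture for the toric $h$-vector
of a Cohen--Macaulay polytopal complex in dimension four, and in every
dimension when the faces of codimension two are weakly neighborly.
\end{abstract}

\section{Introduction}

A polytopal complex is a finite cell complex whose cells are combinatorial
convex polytopes, any two of them meeting in a common face.
Each cell has a convex realization of its own, but the realizations of
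different cells are not required to fit together.
Stanley \cite{Stanley1} attached to such a complex of dimension $d-1$ a
sequence of integers $(h_0,\dots,h_d)$, the {\em toric $h$-vector},
which is the usual $h$-vector when the cells are simplices.
He conjectured that it is nonnegative when the complex is Cohen--Macaulay
(\cite{Stanley1}~Conjecture~4.2~(b), stated more generally for lower Eulerian
meet-semilattices).

The conjecture holds for simplicial complexes by the theory of face rings
\cite{Stanley2}, and for shellable cubical complexes by Chan \cite{Chan}.
For the boundary of a polytope it follows from the combinatorial intersection
cohomology of \cite{BBFK}, \cite{BL} and \cite{Karu}.
That theory uses linear functions defined on the whole complex, and an
abstract complex does not come with such functions.
For a general Cohen--Macaulay polytopal complex, the entries $h_0$, $h_1$ and
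$h_d$ are nonnegative for elementary reasons, $h_2 \ge 0$ follows from the
rigidity theory of Whiteley \cite{Whiteley} and Kalai \cite{Kalai}, and
$h_{d-1} \ge 0$ is a theorem of Athanasiadis
(\cite{Athanasiadis}~Corollary~1.3).
These results cover the dimensions up to three.
To our knowledge no other entry was known to be nonnegative, so that the first
open case was $h_3$ in dimension four.

We prove the following for Cohen--Macaulay polytopal complexes.
The entry $h_{d-2}$ is always nonnegative, and hence the conjecture is true in
dimension four (Corollary~\ref{four}).
In any dimension, the whole toric $h$-vector is nonnegative if the faces of
codimension two are weakly neighborly in the sense of Bayer \cite{Bayer}
(Corollary~\ref{codim2}).
They may be, for instance, simplices, polygons or products of two simplices.
There is no condition on the facets and the ridges, and no shellability is
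assumed.
Both statements are cases of a lower bound for Buchsbaum complexes
(Theorem~\ref{main}), which extends an inequality of Novik and Swartz
\cite{NS} for simplicial complexes.
We do not prove the conjecture in full.
For polytopal complexes the first case left open is $h_3$ in dimension five.

The main step is to deform the intersection cohomology sheaf of each facet, in
low degrees, until it no longer depends on a realization of that facet.
The deformed sheaves then glue (Proposition~\ref{deformation}).
This is modeled on the passage from convex to generic frameworks in
\cite{Kalai}.
The relation between intersection cohomology and stresses in low degrees is
discussed by Braden \cite{Braden}.
We then combine Koszul complexes with Mayer--Vietoris complexes, as
Adiprasito and Yashfe \cite{AY} do in the simplicial case.

We fix the notation in \S 2.
In \S 3 we compare intersection cohomology with face rings on a single
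polytope, and in \S 4 we carry out the deformation.
The inequalities are proved in \S 5.

Vector spaces and homology groups are taken over $\R$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Polytopal complexes}

A {\em polytopal complex} $K$ is a finite meet-semilattice, with least element
$\emptyset$, in which every interval $[\emptyset,F]$ is isomorphic to the face
lattice of a convex polytope.
It is the face poset of a regular cell complex $\vert K \vert$.
We write $\dim K = d-1$, and for a face $F$ we put
\[
n(F) = \dim F + 1, \qquad c(F) = d - n(F).
\]
The faces with $c(F)=0$ and $c(F)=1$ are the {\em facets} and the
{\em ridges}.
We denote by $\beta_i$ the reduced Betti numbers of $\vert K \vert$.

We orient the cells once and for all.
For a face $E$, let $C_{\bullet}(E)$ be the chain complex whose basis consists
of the faces $F \ge E$, placed in degree $\dim F$, with the boundary given by
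the incidence numbers.
Let $C^{\bullet}(E)$ be its dual.
The homology of $C_{\bullet}(E)$ is the reduced homology of $\vert K \vert$ if
$E = \emptyset$, and otherwise it is the local homology of $\vert K \vert$ at an
interior point of $E$.

We say that $K$ is {\em Buchsbaum} if $C_{\bullet}(E)$ has homology only in
degree $d-1$ for every $E \ne \emptyset$, and {\em Cohen--Macaulay} if this
holds for $E=\emptyset$ as well.
A polytopal decomposition of a compact manifold is Buchsbaum.
Every face of a Buchsbaum complex lies in a facet.
By the universal coefficient theorem, either property over some field implies
the same property over $\R$.

The {\em toric $g$-polynomial} $g(F;t)=\sum_i g_i(F)t^i$ is defined
recursively.
We put $g(\emptyset;t)=1$.
For $F \ne \emptyset$ it is the unique polynomial of degree less than $n(F)/2$
such that
\[
t^{n(F)}g(F;1/t) = \sum_{E \le F} g(E;t)(t-1)^{n(F)-n(E)}.
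\]
The {\em toric $h$-vector} of $K$ is given by
\[
\sum_{i=0}^d h_it^{d-i} = \sum_{F \in K} g(F;t)(t-1)^{c(F)}
\]
(see \cite{Stanley1}).
We shall use the power series
\[
a_F = \frac{g(F;t)}{(1-t)^{n(F)}}, \qquad
b_F = \frac{t^{n(F)}g(F;1/t)}{(1-t)^{n(F)}}.
\]
For $F \ne \emptyset$, the order of $b_F$ at $t=0$ is greater than $n(F)/2$.

\begin{Lem}\label{series}
We have $a_F = \sum_{E \le F} b_E$, and
\[
\sum_i h_it^i = (1-t)^d\sum_{F \in K} b_F, \qquad
\sum_i h_{d-i}t^i = (1-t)^d\sum_{F \in K} (-1)^{c(F)}a_F.
\]
\end{Lem}

\begin{proof}
The last formula is the definition of the $h_i$.
For the other two, replace $t$ by $1/t$ in the two definitions and multiply by
$t^{n(F)}$ and $t^d$ respectively.
\end{proof}

A polytope is {\em weakly neighborly} (\cite{Bayer}) if, for every $k \ge 0$,
any $k+1$ of its vertices lie in a face of dimension at most $2k$.
The polytope itself is allowed as a face.
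This property passes to faces.
It holds for all polytopes of dimension at most two, for simplices, for products
of two simplices, and for neighborly polytopes of even dimension.

We fix a linear order on the vertices of $K$.
The {\em pulling triangulation} $T_F$ of a face $F$ is defined recursively.
We put $T_{\emptyset}=\{\emptyset\}$.
If $v$ is the first vertex of $F$, then $T_F$ is the cone with apex $v$ over the
union of the $T_E$ for the faces $E<F$ not containing $v$.
This abstract simplicial complex is a geometric triangulation in every convex
realization of $F$, and it induces $T_E$ on each face $E \le F$.
The {\em carrier} of a simplex is the smallest face containing its vertices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Intersection cohomology of a polytope}

Let $V$ be the space of linear forms on $\R^d$, and let $A=\operatorname{Sym}V$,
graded so that $V$ has degree $1$.
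A {\em sheaf} $L$ on a polytopal complex consists of finitely generated graded
$A$-modules $L(F)$ and compatible $A$-linear restriction maps $L(F) \to L(E)$
of degree zero for $E \le F$.
We put
\[
L(\partial F) = \varprojlim_{E<F} L(E), \qquad
L^{\circ}(F) = \operatorname{Ker}(L(F) \to L(\partial F)),
\]
so that $L^{\circ}(\emptyset)=L(\emptyset)$.
Suppose that all the maps $L(F) \to L(\partial F)$ are surjective.
By choosing linear sections in order of increasing dimension, we obtain
decompositions of graded vector spaces
\begin{equation}\label{split}
L(F) \cong \bigoplus_{E \le F} L^{\circ}(E)
\end{equation}
under which the restriction maps become the projections.

Let $Q \subset \R^d$ be a convex polytope contained in an affine hyperplane
which misses the origin.
For a face $F$ of $Q$, let $A_F$ be the quotient of $A$ by the linear forms
vanishing on $F$.
It is a polynomial ring in $n(F)$ variables.
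A sheaf $L$ on a subcomplex of $[\emptyset,Q]$ is {\em minimal} if
$L(\emptyset)=\R$ and the following hold for every nonempty face $F$ of the
subcomplex:

\begin{enumerate}

\item $L(F)$ is a free $A_F$-module.

\item The map $L(F)/VL(F) \to L(\partial F)/VL(\partial F)$ is bijective.

\end{enumerate}

We quote the following theorem.
The first part is due to Barthel, Brasselet, Fieseler and Kaup \cite{BBFK} and
to Bressler and Lunts \cite{BL}.
They reduced the second part to the hard Lefschetz theorem, which was proved by
Karu \cite{Karu}.

\begin{Thm}\label{IH}
(1) Every subcomplex of $[\emptyset,Q]$ carries a minimal sheaf $L$, and it is
unique up to isomorphism.

(2) The Hilbert series of $L(F)$ is $a_F$.
\end{Thm}

The maps $L(F) \to L(\partial F)$ of a minimal sheaf are surjective by
Nakayama's lemma.
Hence the Hilbert series of $L^{\circ}(F)$ is $b_F$, by (\ref{split}) and
Lemma~\ref{series}.

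Let $\R[T_F]$ be the face ring of $T_F$, with a variable $x_v$ for each vertex.
We let $y \in V$ act on it as multiplication by $\sum_v y(v)x_v$.
The numerical content of the next lemma is due to Bayer \cite{Bayer}.

\begin{Lem}\label{comparison}
Let $\Gamma$ be a subcomplex of $[\emptyset,Q]$ whose faces are weakly
neighborly.
Then $F \mapsto \R[T_F]$ is a minimal sheaf on $\Gamma$.
\end{Lem}

\begin{proof}
Let $F \ne \emptyset$ and $n=n(F)$.
The forms vanishing on $F$ act as zero on $\R[T_F]$.
The vertices of any simplex of $T_F$ are linearly independent, so the variables
of $A_F$ form a linear system of parameters.
Since $T_F$ is a ball, $\R[T_F]$ is a free $A_F$-module by Reisner's theorem.
Let $u(t)$ be the Hilbert series of $\R[T_F]/V\R[T_F]$.

The inverse limit of the $\R[T_E]$ for $E<F$ is the face ring of the boundary of
$T_F$.
It equals $\R[T_F]/I$, where $I$ is spanned by the monomials whose support has
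carrier $F$.
If such a support has $k+1$ vertices, then $n-1 \le 2k$ by weak neighborliness.
Therefore $I$ vanishes in degrees less than $(n+1)/2$.
By the Dehn--Sommerville relations for a ball (\cite{Stanley2}~II.7), the
Hilbert series of $I$ is $t^nu(1/t)/(1-t)^n$.
It follows that $\deg u \le (n-1)/2$.
Thus $I \subset V\R[T_F]$, which is the second condition of minimality.
\end{proof}

For a graded $A$-module $M$, we denote by $\Kos_i(M)$ the part of degree $i$ of
its Koszul complex:
\[
0 \to \textstyle\bigwedge^iV \otimes M_0 \to \dots \to
\bigwedge^2V \otimes M_{i-2} \to V \otimes M_{i-1} \to M_i \to 0.
\]
All our modules vanish in negative degrees.
We write $H_q(M)_i$ for the homology at $\bigwedge^qV \otimes M_{i-q}$.
It depends only on the quotient $M_{\le i}=M/M_{>i}$.
Since $A_F$ is the quotient of $A$ by $d-n(F)$ independent linear forms, a
minimal sheaf satisfies
\begin{equation}\label{depthL}
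H_q(L(F))_i = 0 \quad \text{for } q > d-n(F) \text{ and all } i.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Deformation and gluing}

We return to an abstract complex $K$.
The vanishing (\ref{depthL}) makes sense without the rings $A_F$, and it is an
open condition.
We shall construct a sheaf on $K$ which has this property in low degrees.

\begin{Prop}\label{deformation}
Let $K$ be a polytopal complex of dimension $d-1 \ge 2$ in which every face lies
in a facet.
Let $1 \le j \le d/2$ and $s=\min\{2j-2,d-3\}$.
Assume that all faces of dimension at most $s$ are weakly neighborly.
Then there is a sheaf $M$ on $K$, with $M(\emptyset)=\R$ in degree $0$, which
has the following properties.

(1) There are decompositions of graded vector spaces
$M(F)=\bigoplus_{E \le F}M^{\circ}(E)$ under which the restriction maps are the
projections.

(2) The Hilbert series of $M^{\circ}(F)$ and $M(F)$ are congruent to $b_F$ and
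$a_F$ modulo $t^{j+1}$.

(3) $H_q(M(F))_i=0$ for $q>c(F)$ and $i \le j$.
\end{Prop}

\begin{proof}
Let $\mathcal{R}$ be the set of ridges if $d=2j$, and the empty set if $d>2j$.
We have $s=2j-3$ in the first case and $s=2j-2$ in the second.
So each face $F$ satisfies exactly one of the conditions
\[
\dim F \le s, \qquad F \in \mathcal{R}, \qquad n(F) \ge 2j.
\]

{\em Step 1}.
We define a family of sheaves satisfying (1).

For a face $F$, let $N(F)$ be the face ring of the simplicial complex
\[
\bigcup_{E \le F,\ \dim E \le s} T_E
\]
modulo its part of degree greater than $j$.
For $\dim E \le s$, let $M^{\circ}(E) \subset N(E)$ be spanned by the monomials
whose support has carrier $E$.
Since $K$ is a meet-semilattice, $N(F)$ is the direct sum of these spaces over
$E \le F$, and the restrictions $N(F) \to N(E)$ are the projections.
For $R \in \mathcal{R}$, let $M^{\circ}(R)$ be a vector space of dimension
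$g_{j-1}(R)$ placed in degree $j$.
For the remaining faces put $M^{\circ}(F)=0$.
We set
\[
M(F) = \bigoplus_{E \le F} M^{\circ}(E)
= N(F) \oplus \bigoplus_{R \in \mathcal{R},\ R \le F} M^{\circ}(R).
\]

The module structure depends on parameters.
Let $P$ be the affine space of all maps $p$ from the vertex set of $K$ to
$\R^d$.
Given $p \in P$, we let $y \in V$ act on each $N(F)$ as multiplication by
$\sum_v y(p(v))x_v$.
For $R \in \mathcal{R}$, we call a linear map
\[
\phi_R: V \otimes N(R)_{j-1} \to M^{\circ}(R)
\]
{\em admissible for $p$} if it vanishes on the image of the Koszul differential
\[
\delta_R(p): \textstyle\bigwedge^2V \otimes N(R)_{j-2}
\to V \otimes N(R)_{j-1}.
\]
Given admissible maps, we let $y$ act on $M(F)$ by
\begin{equation}\label{action}
y \cdot (m,(w_R)_R) = \bigl(ym,\ (\phi_R(y \otimes m_{j-1}\vert_R))_R\bigr),
\end{equation}
where $m_{j-1}$ is the component of $m \in N(F)$ of degree $j-1$.
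Admissibility is equivalent to the commutativity of these operators.
They also commute with the restrictions, so $M$ is a sheaf.
Its restriction to a facet $Q$ depends only on $p$ and on the $\phi_R$ with
$R<Q$.

\vskip 1pc

{\em Step 2}.
We fix a facet $Q$ and realize it as a convex polytope in an affine hyperplane
of $\R^d$ missing the origin.
Let $p_Q \in P$ send the vertices of $Q$ to their positions and the other
vertices to arbitrary points.
Let $L$ be the minimal sheaf on $[\emptyset,Q]$.
We claim that there are maps $\phi_R$ for $R<Q$, admissible for $p_Q$, such that
$M \cong L_{\le j}$ as sheaves on $[\emptyset,Q]$.

On the faces of dimension at most $s$, the isomorphism is given by
Lemma~\ref{comparison} and Theorem~\ref{IH}~(1).
We extend it in order of increasing dimension.
Suppose that it is defined on the proper faces of $F$, so that
$M(\partial F) \cong L(\partial F)_{\le j}$.

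If $n(F) \ge 2j$, then $b_F$ has order greater than $j$.
Hence $L(F)_{\le j}=L(\partial F)_{\le j}$.
We also have $M(F)=M(\partial F)$, and the isomorphism extends.

If $F=R \in \mathcal{R}$, then $n(R)=2j-1$ and
$b_R \equiv g_{j-1}(R)t^j$ modulo $t^{j+1}$.
We identify $L^{\circ}(R)_{\le j}$ with $M^{\circ}(R)$.
As $M(\partial R)=N(R)$, we obtain an exact sequence of $A$-modules
\[
0 \to M^{\circ}(R) \to L(R)_{\le j} \to N(R) \to 0.
\]
Its first term is concentrated in degree $j$ and is killed by $V$.
After we split the sequence as graded vector spaces, the action on the middle
term takes the form (\ref{action}) for some $\phi_R$.
This map is admissible because the middle term is an $A$-module.
The claim is proved.

Every face lies in a facet, and the underlying graded spaces of $M$ do not
depend on the parameters.
So the claim implies (2) for all parameters.

\vskip 1pc

{\em Step 3}.
Let $U_Q$ be the set of $p \in P$ satisfying the following two conditions:

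(a) $H_q(N(R))_j=0$ for all $q \ge 2$ and all $R \in \mathcal{R}$ with $R<Q$.

(b) There are maps $\phi_R$ for these $R$, admissible for $p$, such that (3)
holds for all $F \le Q$.

\noindent
We show that $U_Q$ is nonempty and Zariski open.

The point $p_Q$ satisfies (b) by Step 2 and (\ref{depthL}).
At this point $N(R)$ and $L(R)$ agree in degrees less than $j$.
Hence $H_q(N(R))_j=H_q(L(R))_j$ for $q \ge 2$, and this vanishes because
$c(R)=1$.
Thus $p_Q \in U_Q$.

In a family of complexes of vector spaces of fixed dimensions, exactness at a
given term is an open condition.
So (a) defines a Zariski open set, and on this set
\[
\operatorname{rank}\delta_R(p)
= \sum_{q \ge 2}(-1)^q\binom dq\dim N(R)_{j-q}
\]
is constant.
Let $p_0 \in U_Q$, and choose maps $\phi^0_R$ as in (b).
The admissible maps are the solutions of a linear system which depends
polynomially on $p$ and has constant rank near $p_0$.
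By Cramer's rule there are admissible maps $\phi_R(p)$, defined and regular on a
Zariski neighborhood of $p_0$, such that $\phi_R(p_0)=\phi^0_R$.
For these maps, the complexes $\Kos_i(M(F))$ with $F \le Q$ and $i \le j$
remain exact at the terms $q>c(F)$ on a smaller neighborhood.
Therefore $U_Q$ is open.

\vskip 1pc

{\em Step 4}.
We choose $p$ in the intersection of the $U_Q$ over all facets $Q$.
The collections $(\phi_R)_{R \in \mathcal{R}}$ which are admissible for this $p$
form a vector space, namely a direct product over $\mathcal{R}$.
For each facet $Q$, the collections for which (3) holds on $[\emptyset,Q]$ form
a Zariski open subset, which is nonempty by (b).
Any collection in the intersection of these finitely many subsets defines a
sheaf with the required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lower bounds}

The sheaf $M$ gives two complexes.
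One of them controls the last $j+1$ entries of the toric $h$-vector, and the
other controls the first $j+1$.

\begin{Thm}\label{main}
Let $K$ be a Buchsbaum polytopal complex of dimension $d-1 \ge 2$, and let
$1 \le j \le d/2$.
Assume that all faces of dimension at most $\min\{2j-2,d-3\}$ are weakly
neighborly.
Then
\[
h_k \ge \binom dk(\beta_{k-1}-\beta_{k-2}+\beta_{k-3}-\cdots)
\]
for $0 \le k \le j$ and for $d-j \le k \le d$.
In particular these entries are nonnegative if $K$ is Cohen--Macaulay.
\end{Thm}

\begin{proof}
Let $M$ be the sheaf of Proposition~\ref{deformation}, and fix $0 \le i \le j$.
For a bounded cochain complex $X$ of graded $A$-modules, we denote by
$\Kos_i(X)$ the total complex of the $\Kos_i(X^r)$, in which
$\bigwedge^qV \otimes X^r_{i-q}$ has cohomological degree $r-q$.
Its Euler characteristic is the coefficient of $t^i$ in
$(1-t)^d\sum_r(-1)^r\operatorname{Hilb}(X^r)$.
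Proposition~\ref{deformation}~(3) says the following:

\begin{itemize}
\item[$(*)$] If $M(F)$ is placed in cohomological degree $c(F)$, then its
complex $\Kos_i$ has no cohomology in negative degrees.
\end{itemize}

{\em Step 1}.
We prove the inequality for $k=d-i$.

Consider the Mayer--Vietoris complex
\[
X: \quad \bigoplus_{c(F)=0}M(F) \to \bigoplus_{c(F)=1}M(F) \to \dots \to
M(\emptyset)
\]
in degrees $0,\dots,d$.
Its differentials are the restriction maps multiplied by the incidence numbers.
Put $S=\Kos_i(X)$.
We have $\chi(S)=h_{d-i}$ by Lemma~\ref{series} and
Proposition~\ref{deformation}~(2).
By $(*)$, we have $H^m(S)=0$ for $m<0$.

By Proposition~\ref{deformation}~(1), there is an isomorphism of complexes of
graded vector spaces
\[
X^{\bullet} \cong \bigoplus_{E \in K} M^{\circ}(E) \otimes C_{d-1-\bullet}(E).
\]
Since $K$ is Buchsbaum, only $E=\emptyset$ contributes to $H^r(X)$ for $r>0$.
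So this group is concentrated in internal degree $0$ and has dimension
$\beta_{d-1-r}$.
The part of $H^0(X)$ of internal degree $0$ has dimension at least
$\beta_{d-1}$.

Let $S' \subset S$ be the subcomplex of the terms with $q<i$.
It involves only positive internal degrees of $X$.
Filtering it by $q$, we find that $H^m(S')=0$ for $m>0$.
Hence the map
\[
H^m(S) \to H^m(S/S') = \textstyle\bigwedge^iV \otimes H^{m+i}(X)_0
\]
is bijective for $m>0$ and surjective for $m=0$.
It follows that
\[
h_{d-i} = \sum_{m \ge 0}(-1)^m\dim H^m(S)
\ge \binom di\sum_{m \ge 0}(-1)^m\beta_{d-i-1-m}.
\]

\vskip 1pc

{\em Step 2}.
We prove the inequality for $k=i$.

Take the tensor product of $X$ with $C^{\bullet}(\emptyset)$.
It has a copy of $M(F)$ for each pair of faces $(F,G)$.
One part of its differential lowers $F$ and the other raises $G$.
So the pairs with $F \le G$ span a subcomplex
\[
Y = \bigoplus_{F \le G} M(F).
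\]
We shift the degrees so that the pair $(F,G)$ lies in degree $n(G)-n(F)$.

We first filter $Y$ by $n(G)$.
As a complex of vector spaces, the graded piece belonging to $G$ is the direct
sum, over $E \le G$, of $M^{\circ}(E)$ tensored with the chain complex spanned
by the interval $[E,G]$.
This chain complex is exact if $E<G$.
Indeed it computes the reduced homology of the ball $G$ if $E=\emptyset$, and
its local homology at a boundary point otherwise.
Only $M^{\circ}(G)$ remains, and it lies in degree $0$.
Thus $Y$ has cohomology only in degree $0$, with Hilbert series congruent to
$\sum_G b_G$ modulo $t^{j+1}$.
Therefore $Z=\Kos_i(Y)$ satisfies $H^m(Z)=0$ for $m>0$, and $\chi(Z)=h_i$ by
Lemma~\ref{series}.

Let $Y' \subset Y$ be the subcomplex of the pairs with $F=\emptyset$, and put
$Z'=\Kos_i(Y')$.
We now filter $Y/Y'$ by $n(F)$.
The graded piece belonging to $F$ is $M(F) \otimes C^{\bullet}(F)$, suitably
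shifted.
Since $K$ is Buchsbaum, it is quasi-isomorphic, as a complex of $A$-modules, to
a direct sum of copies of $M(F)$ in degree $c(F)$.
By $(*)$, we have $H^m(Z/Z')=0$ for $m<0$.
Hence the map
\[
\textstyle\bigwedge^iV \otimes \tilde H^{m+i-1}(\vert K \vert)
= H^m(Z') \to H^m(Z)
\]
is bijective for $m<0$ and injective for $m=0$.
We conclude that
\[
h_i = \sum_{m \le 0}(-1)^m\dim H^m(Z)
\ge \binom di\sum_{m \ge 0}(-1)^m\beta_{i-1-m}.
\]

Finally, if $K$ is Cohen--Macaulay, then $\beta_r=0$ for $r<d-1$, and all the
lower bounds are nonnegative.
\end{proof}

\begin{Cor}\label{codim2}
Let $K$ be a Cohen--Macaulay polytopal complex whose faces of codimension two
are weakly neighborly.
Then the toric $h$-vector of $K$ is nonnegative.
\end{Cor}

\begin{proof}
If $d \le 2$, then $K$ is simplicial and the assertion is classical.
Otherwise every face of dimension at most $d-3$ lies in a face of codimension
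two, so it is weakly neighborly.
Theorem~\ref{main} with $j=\lfloor d/2 \rfloor$ covers all the entries.
\end{proof}

For $j=2$ the assumption on the faces is always satisfied:

\begin{Cor}\label{four}
Let $K$ be a Cohen--Macaulay polytopal complex of dimension $d-1$.

(1) If $d \ge 2$, then $h_{d-2} \ge 0$.

(2) If $\dim K \le 4$, then the toric $h$-vector of $K$ is nonnegative.
\end{Cor}

\begin{proof}
Polytopes of dimension at most two are weakly neighborly.
Hence (2) is a case of Corollary~\ref{codim2}.
It contains (1) for $d \le 5$, and for larger $d$ we apply Theorem~\ref{main}
with $j=2$.
\end{proof}

\end{document}
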